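\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\title{Solvable ind-groups are nested}
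\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E65; Secondary 14J50, 14L40, 17B30}
\keywords{ind-group, nested group, solvable group, Lie algebra,
automorphism group of a variety, generalized Jacobian}
\begin{document}
\begin{abstract}
Strengthening a theorem of Perepechko and Zaidenberg~\cite{PZ}, we show
that a connected ind-group in characteristic zero is locally solvable if
and only if its Lie algebra is, and that this happens exactly when it has
an admissible filtration by connected solvable algebraic groups. The same
holds for nilpotence. The derived and lower central series of such a group
consist of closed subgroups and match those of the Lie algebra term by term.
The main step is valid in every characteristic: a solvable group generated
by an irreducible family through the identity, in an ind-group or in the
automorphism group of an arbitrary variety, is algebraic. This removes the
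quasi-affineness hypothesis from a theorem of Cantat, Kraft, Regeta, and
van Santen~\cite{CKRVS}.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$, whose characteristic is
arbitrary unless specified. Varieties are reduced and separated, and may be
reducible. Neither algebraic groups nor ind-groups are assumed to be affine.
Let $G=\bigcup_N G_N$ be an ind-group. An increasing sequence of closed
subsets $H_n$, each lying in some $G_N$, is an \emph{admissible filtration}
if each $G_N$ lies in some $H_n$. We call $G$ \emph{nested} if it has an
admissible filtration by algebraic subgroups.

A group or Lie algebra is \emph{locally solvable} (respectively,
\emph{locally nilpotent}) if its finitely generated subgroups or subalgebras
are solvable (respectively, nilpotent). We denote by $G^{(r)}$ and
$\gamma_r(G)$ the terms of the derived and lower central series of the
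abstract group $G$, and use the same symbols for Lie algebras.

\begin{theorem}\label{thm:main}
Assume that $\operatorname{char}\KK=0$. For a connected ind-group $G$ with
Lie algebra $\g$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\g$ is locally solvable;
\item[(ii)] $G$ is locally solvable as an abstract group;
\item[(iii)] $G$ has an admissible filtration by connected solvable
algebraic subgroups.
\end{enumerate}
They remain equivalent when ``solvable'' is replaced by ``nilpotent''.
If they hold, then all the subgroups $G^{(r)}$ and $\gamma_r(G)$ are closed
and connected, and
\begin{equation}\label{eq:series}
 \Lie G^{(r)}=\g^{(r)},\qquad \Lie\gamma_r(G)=\gamma_r(\g).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:lie}
Under the conditions of Theorem~\ref{thm:main}, every finitely generated
subalgebra of $\g$ is finite dimensional, and closed connected subgroups of
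$G$ are determined by their Lie algebras.
\end{corollary}

Perepechko and Zaidenberg \cite[Theorem~1.1]{PZ} proved that $G$ is solvable,
or nilpotent, exactly when $\g$ is, with the same derived length or
nilpotency class. In terms of~\eqref{eq:series}, their theorem says that the
two sides vanish simultaneously. Theorem~\ref{thm:main} identifies all the
terms, needs only local solvability, and reduces the structure of $G$ to that
of algebraic groups. For instance, the free metabelian Lie algebra of rank
two is not the Lie algebra of any ind-group in characteristic zero. The
second assertion of Corollary~\ref{cor:lie} is false for general ind-groups
\cite[Theorem~17.3.1]{FK}.

The passage from solvable groups to algebraic groups does not depend on the
characteristic. It also applies to the automorphism group of any variety $X$.
Here a \emph{morphism} $Y\to\Aut(X)$ means an automorphism of $Y\times X$ over
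$Y$; see \cite[Sections~1.1 and~2.5]{CKRVS}. Following~\cite{CKRVS}, we call a
subgroup \emph{algebraically generated} if it is generated by $\beta(Y)$,
where $\beta$ is a morphism from an irreducible variety $Y$ and
$e\in\beta(Y)$.

\begin{theorem}\label{thm:algebraic}
Let $G$ be an ind-group, or the automorphism group of a variety, in any
characteristic. Then every algebraically generated solvable subgroup of $G$
is a connected algebraic subgroup.
\end{theorem}

\begin{corollary}\label{cor:nested}
In any characteristic, a connected solvable ind-group $G$ has an admissible
filtration by connected algebraic subgroups. If $G$ is affine, then
$G=U\rtimes T$, where the closed subgroups $U$ and $T$ have admissible
filtrations by connected unipotent groups and by tori, respectively.
\end{corollary}

For $G=\Aut(X)$, Theorem~\ref{thm:algebraic} is due to Cantat, Regeta, and Xie
\cite[Theorem~B]{CRX} when $X$ is affine and the subgroup is commutative, and
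to Cantat, Kraft, Regeta, and van Santen \cite[Theorem~A]{CKRVS} when $X$ is
quasi-affine. The latter proof uses induction on $\dim X$, which has no
counterpart for an abstract ind-group. For affine ind-groups in characteristic
zero, Kraft and Zaidenberg \cite[Theorem~B]{KZ} treated solvable subgroups
that are assumed to be generated by connected algebraic subgroups. We know no
reference for Corollary~\ref{cor:nested} even when $G$ is commutative.

The proof of Theorem~\ref{thm:algebraic} has two steps. A Lefschetz-type
argument (Lemma~\ref{lem:curve}) replaces the generating family by a curve
$\alpha:C\to G$. We then extend to our setting Rosenlicht's theorem that a
map from a curve to a commutative algebraic group has a modulus
\cite[Chapter~III]{Serre}. Namely, Lemma~\ref{lem:modulus} shows that, up to
an algebraic subgroup of the derived group, a word
$\prod\alpha(c_i)^{\pm1}$ of bounded length depends only on the class of the
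divisor $\sum\pm c_i$ for a fixed modulus. Since the generalized Jacobian has
finite dimension, long words can be shortened.

For Theorem~\ref{thm:main}, we also produce algebraic subgroups as limits of
curves at infinity. This idea goes back to Peterzil and Steinhorn~\cite{PS};
see~\cite{KSY} for algebraic groups. We carry it out with the logarithmic
derivatives of~\cite{PZ}, and the implication (i)$\Rightarrow$(iii) uses
\cite[Corollary~1.3]{PZ}.

Section~\ref{sec:preliminaries} contains the local tools, and
Section~\ref{sec:modulus} the two steps described above. Limits at infinity
are treated in Section~\ref{sec:limits}, and the main results are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:examples} shows that the hypotheses
of Theorem~\ref{thm:main} cannot be relaxed in two natural ways.

\subsection*{Declaration of AI assistance}
This paper, including its proofs, was written by an AI model.

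\section{Preliminaries}\label{sec:preliminaries}

In this section and the next, $G$ is either an ind-group or $\Aut(X)$ for a
variety $X$. In the second case, $\g$ denotes the space of vector fields
on~$X$.

\subsection{Points and algebraic subgroups}\label{sec:facts}

For a commutative $\KK$-algebra $R$, let $G(R)$ be the group
$\bigcup_NG_N(R)$, respectively $\Aut_R(X\times\Spec R)$. We need three
standard facts.
\begin{enumerate}
\item\label{fact:kernel} If $I\subseteq R$ is an ideal with $I^2=0$, then the
kernel of $G(R)\to G(R/I)$ is functorially isomorphic to the additive group
$\g\otimes_\KK I$. For $\Aut(X)$, this is the equality
$\operatorname{Hom}(\Omega_X,\OO_X\otimes I)=\g\otimes I$, valid because $X$
is of finite type.
\item\label{fact:subgroup} Let $B\subseteq G$ be a subgroup that is the image
of a morphism from an irreducible variety. Then $B$ is a connected algebraic
group, and the morphisms from a variety to $B$ are exactly the morphisms to
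$G$ with values in $B$. We call $B$ a \emph{connected algebraic subgroup}.
In an ind-group, such a $B$ is closed in some $G_N$, being a dense
constructible subgroup of the algebraic group $\overline B$. For $\Aut(X)$,
the assertion is Ramanujam's theorem~\cite{Ram}; see
\cite[Section~1.1]{CKRVS} for reducible $X$. Applying the universal property
to the quotient of $B$ by the scheme-theoretic kernel of its action, we see
that this kernel is trivial. Hence in both cases $B(R)\subseteq G(R)$ for
all $R$, and $\Lie B\subseteq\g$.
\item\label{fact:irreducible} In a connected ind-group, each $G_N$ lies in an
irreducible closed algebraic subset containing $e$; cf.\
\cite[Lemma~2.1]{CKRVS}. Indeed, two such subsets $V,W$ lie in a third,
$\overline{VW}$. If an irreducible component $Z$ of $G_N$ meets $V$ at $v$,
then $Z$ lies in $\overline{Zv^{-1}V}$, which is again such a subset. So the
union of all these subsets is open and closed, and the claim follows.
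\end{enumerate}

\begin{lemma}\label{lem:closed}
Let $B\subseteq G$ be a connected algebraic subgroup, $A$ a finitely generated
domain, $J\subsetneq A$ an ideal, and $g\in G(A)$. If
$g\bmod J^n\in B(A/J^n)$ for all $n$, then $g\in B(A)$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, a morphism from $\Spec A$ to a variety that
maps every $\Spec A/J^n$ into a closed subvariety $W$ has its image in $W$.
This settles the case of an ind-group.

Let $G=\Aut(X)$, and let $h$ be the value of $g$ at a closed point. We must
show that $h\in B$. The same observation, applied to orbit maps, gives
\begin{equation}\label{eq:orbit}
 hy\in\overline{By}\qquad\text{for all }r\geq1\text{ and }y\in X^r.
\end{equation}
This property persists if $h$ is multiplied on either side by elements of $B$.
We choose $r$ and $x\in X^r$ fixed by no element of $B\setminus\{e\}$.
By~\eqref{eq:orbit}, $h$ maps $\overline{Bx}$ into, hence onto, itself. So the
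open subsets $hBx$ and $Bx$ of $\overline{Bx}$ meet, and we may assume that
$hx=x$. The orbit map $B\to Bx$ is finite. Therefore, for each $y\in X$, the
orbit $B(x,y)$ is closed in $Bx\times X$. By~\eqref{eq:orbit} it contains
$(x,hy)$. Thus $hy=y$, and $h=e$.
\end{proof}

\subsection{Leading terms}

Let $B\subseteq G$ be a connected algebraic subgroup and $\bb:=\Lie B$.
The following construction allows us to work modulo $B$ without forming a
quotient.

\begin{definition}\label{def:leading}
Let $J\subseteq R$ be an ideal, $g\in G(R)$, and $n\geq1$. We write
$\ord_Jg\geq n$ if $g\bmod J^n\in B(R/J^n)$. In this case, since $B$ is
smooth, $g\bmod J^n$ lifts to some $b\in B(R/J^{n+1})$. By
fact~(\ref{fact:kernel}), the element $gb^{-1}$ of $G(R/J^{n+1})$ belongs to
$\g\otimes J^n/J^{n+1}$. Its class
\[
 \ell_n(g)\in(\g/\bb)\otimes J^n/J^{n+1}
\]
is the \emph{leading term} of $g$.
\end{definition}

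Two lifts differ by an element of $\bb\otimes J^n/J^{n+1}$, so $\ell_n(g)$ is
well defined. The definition gives the following properties.
\begin{enumerate}
\item[(L1)] $\ell_n(g)=0$ if and only if $\ord_Jg\geq n+1$.
\item[(L2)] The condition $\ord_Jg\geq n$ and the element $\ell_n(g)$ depend
only on the coset $gB(R)$.
\item[(L3)] Leading terms commute with homomorphisms $R\to R'$ that send $J$
into a given ideal~$J'$.
\end{enumerate}

If $R$ is a domain and $0\neq z\in R$, then $G(R)\subseteq G(R[1/z])$ by
separatedness.

\begin{lemma}\label{lem:pole}
Let $R=\KK[[z,h_1,\ldots,h_j]]$ and $J=(h_1,\ldots,h_j)$. Let
$g\in G(R[1/z])$ have order at least $n$ with respect to $JR[1/z]$. Suppose
that the coset $gB(R[1/z])$ contains an element $g'\in G(R)$ with
$g'\equiv e\bmod zJ$. Then
\[
 \ell_n(g)\in(\g/\bb)\otimes z\,(J^n/J^{n+1}).
\]
\end{lemma}

\begin{proof}
We have $\ord_Jg'\geq1$ over $R$. Each $J^i/J^{i+1}$ is a free
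$\KK[[z]]$-module, so it embeds in its localization at $z$. Hence (L1)--(L3)
and induction on $i$ give $\ord_Jg'\geq i$ for all $i\leq n$, and
$\ell_n(g')=\ell_n(g)$. Since $g'\equiv e\bmod z$, property (L3) for
$R\to R/zR$ shows that $\ell_n(g')$ is divisible by $z$.
\end{proof}

\subsection{Nearby points of a family}

The next lemma says that $\alpha(s)\alpha(t)^{-1}$ stays close to $e$ when $s$
and $t$ go to infinity while approaching each other fast enough.

\begin{lemma}\label{lem:extension}
Let $Y$ be an irreducible affine variety and $\alpha:Y\to G$ a morphism.
There is a finite set $\Sigma\subseteq\OO(Y)$ with the following property.
Let $R$ be a domain, $0\neq z\in R$, and $Q\subseteq zR$ an ideal. If
$s,t\in Y(R[1/z])$ satisfy
\begin{equation}\label{eq:near}
 a(t)\bigl(b(s)-b(t)\bigr)\in Q\qquad\text{for all }a,b\in\Sigma,
\end{equation}
then $\alpha(s)\alpha(t)^{-1}$ lies in $G(R)$ and is congruent to $e$
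modulo $Q$.
\end{lemma}

\begin{proof}
Let $I\subseteq\OO(Y\times Y)$ be the ideal of the diagonal $\Delta$, and set
$g(y,y'):=\alpha(y)\alpha(y')^{-1}$. Every element of $I$ is a sum of functions
of the form $a(y')(b(y)-b(y'))$. So, given finitely many elements of $I$, we
can choose $\Sigma$ such that \eqref{eq:near} forces their values at $(s,t)$
to lie in $Q$.

Let $G=\Aut(X)$. We cover $X$ by finitely many affine open sets $U$, and choose
generators $x_1,\ldots,x_r$ of each algebra $\OO(U)$. The condition
$g(y,y')x\in U$ defines a neighbourhood of $\Delta\times U$ in
$Y\times Y\times U$. It contains a principal open set $\{1+u_0\neq0\}$, on which
\begin{equation}\label{eq:chart}
 x_i\bigl(g(y,y')x\bigr)=x_i(x)+\frac{u_i}{(1+u_0)^n},
 \qquad u_0,\ldots,u_r\in I\otimes\OO(U).
\end{equation}
We choose $\Sigma$ so that \eqref{eq:near} implies
$u_i(s,t)\in Q\otimes\OO(U)$ for all $i$ and all $U$. Then \eqref{eq:chart}
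extends $g(s,t)$ to the open subset $\{1+u_0(s,t)\neq0\}$ of
$U\times\Spec R$, and the extension is the identity modulo $Q$. These open sets
cover $X\times\Spec R/Q$, and hence the locus $z=0$. The extensions agree where
$z\neq0$, so they glue with $g(s,t)$ to an $R$-endomorphism of
$X\times\Spec R$. After enlarging $\Sigma$, the same holds for $g(s,t)^{-1}$,
so this endomorphism is invertible.

If $G$ is an ind-group, then $g$ maps into some $G_N$. We take an affine
neighbourhood $U$ of $e$ in $G_N$ and argue in the same way, using the formulas
$x_i(g)=x_i(e)+u_i/(1+u_0)^n$ with $u_i\in I$.
\end{proof}

\section{The modulus lemma}\label{sec:modulus}

We first reduce from arbitrary families to curves.

\begin{lemma}\label{lem:curve}
Let $Y$ be an irreducible variety of dimension $d\geq1$ and $\beta:Y\to G$ a
morphism. There is a locally closed smooth irreducible affine curve
$C\subseteq Y$ such that, for every connected algebraic subgroup $B$ and every
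$g_0\in G$,
\[
 \beta(C)\subseteq Bg_0\quad\Longrightarrow\quad\beta(Y)\subseteq Bg_0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closed}, it is enough to obtain the conclusion on a dense open
subset of $Y$. So we may assume that $Y$ is smooth and affine, and that
$d\geq2$. We choose a normal compactification $\overline Y$ and a projective
embedding for which the reduced boundary $D=\overline Y\setminus Y$ is the
support of a hyperplane section. Let $\Sigma$ be given by
Lemma~\ref{lem:extension} for $\beta$, and let $k$ bound the pole orders of its
elements along $D$. We set $M:=2k+1$ and fix $q>M$.

By Bertini's theorem, general sections $F_1,\ldots,F_{d-1}$ of $\OO(q)$ cut out
a smooth irreducible curve $\overline C$ that avoids the singular loci of
$\overline Y$ and $D$ and meets $D$ transversally. We set
$C:=\overline C\cap Y$ and denote by $I\subseteq\OO(Y)$ its ideal.

Suppose that $\beta(C)\subseteq Bg_0$. Replacing $\beta$ by $\beta g_0^{-1}$
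does not change $\beta(s)\beta(t)^{-1}$, so we may assume that $g_0=e$. Then
$\ord_I\beta\geq1$. Suppose that $\ord_I\beta\geq n$. Since $C$ is a complete
intersection, we can write uniquely
\[
 \ell_n(\beta)=\sum_{|\nu|=n}c_\nu F^\nu,\qquad
 c_\nu\in(\g/\bb)\otimes H^0\bigl(C,\OO(-nq)\bigr).
\]
Let $x\in\overline C\cap D$. We trivialize $\OO(1)$ near $x$ and choose a local
equation $z$ of $D$, so that
$\widehat\OO_{\overline Y,x}=\KK[[z,F_1,\ldots,F_{d-1}]]$. Let
$R:=\KK[[z,h_1,\ldots,h_{d-1}]]$ and $J:=(h_1,\ldots,h_{d-1})$. The
substitutions
\[
 s:(z,F_i)\longmapsto(z,z^Mh_i),\qquad t:(z,F_i)\longmapsto(z,0)
\]
define points $s\in Y(R[1/z])$ and $t\in C(R[1/z])$. For $a,b\in\Sigma$ we have
$a(t)\in z^{-k}R$ and $b(s)-b(t)\in z^{M-k}J$. By Lemma~\ref{lem:extension},
$\beta(s)\beta(t)^{-1}$ lies in $G(R)$ and is trivial modulo $zJ$. Since
$\beta(t)\in B(R[1/z])$, Lemma~\ref{lem:pole} applies to
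\[
 \ell_n(\beta(s))=\sum_{|\nu|=n}c_\nu z^{nM}h^\nu.
\]
It shows that the pole order of $c_\nu$ at $x$ is less than $nM$. Thus the
coordinates of $c_\nu$ in a basis of $\g/\bb$ are global sections of
$\OO(-nq)(nMD)|_{\overline C}$. This line bundle has negative degree, because
$q>M$. Hence $\ell_n(\beta)=0$ and $\ord_I\beta\geq n+1$. Induction and
Lemma~\ref{lem:closed} give $\beta(Y)\subseteq B$.
\end{proof}

\begin{definition}\label{def:words}
A \emph{pointed curve} in $G$ is a morphism $\alpha:C\to G$ from a smooth
irreducible affine curve, together with a point $p\in C$ such that
$\alpha(p)=e$. A \emph{word of length $n$} is an expression
$\alpha(c_1)^{\epsilon_1}\cdots\alpha(c_n)^{\epsilon_n}$ with $c_i\in C$ and
$\epsilon_i=\pm1$. Its \emph{divisor} is $\sum\epsilon_ic_i$. We denote by
$B_n(\alpha)$ the subgroup generated by the values of all words of length at
most $n$ with divisor zero.
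\end{definition}

These values form the union of the images of finitely many morphisms
\begin{equation}\label{eq:patterns}
 w:C^j\longrightarrow G,\qquad 2j\leq n,
\end{equation}
each given by a word in which every variable occurs once with exponent $1$ and
once with exponent $-1$. All of them send $(p,\ldots,p)$ to $e$. Taking their
product, we see that $B_n(\alpha)$ is algebraically generated. It is contained
in the derived group of $\langle\alpha(C)\rangle$.

Let $\overline C$ be the smooth completion of $C$, and regard
$S:=\overline C\setminus C$ as a reduced divisor. Let $\Sigma$ be given by
Lemma~\ref{lem:extension} for $\alpha$, let $k$ bound the pole orders of its
elements, and set $M:=2k+1$. For $\chi\in\KK(C)$, we write
$\chi\equiv1\bmod MS$ if $\chi-1$ vanishes to order at least $M$ at every point
of $S$.

\begin{lemma}\label{lem:modulus}
Let $m\geq1$ be invertible in $\KK$, set $d:=m\deg S$, and assume that
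$B:=B_{4d}(\alpha)$ is a connected algebraic subgroup. Let $f_0,f_1\in\OO(C)$
have poles of order exactly $m$ at all points of $S$, with
$f_1/f_0\equiv1\bmod MS$. Then some word of length $2d$ with divisor
$\dv(f_1/f_0)$ has its value in $B$.
\end{lemma}

\begin{proof}
We set $f_\mu:=f_0+\mu(f_1-f_0)$. For every $\mu\in\KK$, this function has
poles of order exactly $m$ along $S$. Hence the two morphisms
\begin{equation}\label{eq:covers}
 C\times\mathbb A^1\longrightarrow\Spec\KK[\lambda,\mu],\qquad
 (c,\mu)\longmapsto(f_\mu(c),\mu),\quad(c,\mu)\longmapsto(f_0(c),\mu),
\end{equation}
are finite of degree $d$.

We first solve the equations $f_\mu=\lambda$ and $f_0=\lambda$ near
$\lambda=\infty$. Let $R:=\KK[[z,\mu]]$, and embed $\KK[\lambda,\mu]$ in
$R[1/z]$ by $\lambda=z^{-m}$. At a point of $S$, we choose a formal parameter
$u$ with $f_0=u^{-m}$. Then $f_\mu=u^{-m}(1+\mu u^M\psi(u))$ with
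$\psi\in\KK[[u]]$. For each $m$th root of unity $\zeta$, the equation
$f_0=\lambda$ has the solution $u=\zeta z$. Substituting $u=\zeta zv$ into
$f_\mu=\lambda$, we get
\[
 v^m=1+\mu(\zeta zv)^M\psi(\zeta zv),
\]
which has a solution $v\in1+\mu z^MR$ by Hensel's lemma. Varying $\zeta$ and the
point of $S$, we obtain $d$ distinct solutions $t_1,\ldots,t_d\in C(R[1/z])$ of
$f_0=\lambda$ and $d$ corresponding distinct solutions $s_1,\ldots,s_d$ of
$f_\mu=\lambda$. For $a,b\in\Sigma$ we have $a(t_i)\in z^{-k}R$ and
$b(s_i)-b(t_i)\in\mu z^{M-k}R$. By Lemma~\ref{lem:extension},
\begin{equation}\label{eq:g}
 g:=\prod_{i=1}^d\alpha(s_i)\alpha(t_i)^{-1}\in G(R),
 \qquad g\equiv e\bmod z\mu.
\end{equation}

Next we realize $g$ as an algebraic family. Let $L$ be the subfield of the
fraction field of $R$ generated over $\KK(\lambda,\mu)$ by the coordinates of
all $s_i$ and $t_i$. These points exhaust the generic fibres
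of~\eqref{eq:covers}. So $L$ is a finite Galois extension, and its Galois group
$\Gamma$ permutes the $s_i$ and permutes the $t_i$. Let $A$ be the integral
closure of $\KK[\lambda,\mu]$ in $L$. Then $A\subseteq R[1/z]$, because $R[1/z]$
is normal, and $s_i,t_i\in C(A)$, because the morphisms~\eqref{eq:covers} are
finite. Thus $g\in G(A)$.

The $\mu$-adic valuation of $R$ defines a prime of $A$ over $(\mu)$ with
ramification index one. All primes over $(\mu)$ are conjugate and $A$ is normal,
so $A/\mu A$ is reduced.

On the normal variety $C\times\Spec A$, the divisor of $f_\mu-\lambda$ is the
sum of the graphs of the $s_i$. Indeed, both divisors are finite over $\Spec A$,
and they agree over its generic point. The same holds for $f_0-\lambda$ and the
$t_i$. Consequently, at a closed point of $\Spec A$ over $(\lambda,\mu)$, the
product~\eqref{eq:g} is a word of length $2d$ with divisor
\begin{equation}\label{eq:divisor}
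 \dv\frac{f_\mu-\lambda}{f_0-\lambda}.
\end{equation}
This divisor vanishes when $\mu=0$. Since $A/\mu A$ is reduced,
fact~(\ref{fact:subgroup}) gives $\ord_{\mu A}g\geq1$. Likewise, for
$\sigma\in\Gamma$, the values of $g^{-1}\sigma(g)$ are given by words of length
$4d$ with divisor zero. Hence $\sigma(g)\in gB(A)$.

Suppose that $\ord_{\mu A}g\geq n$. By (L2) and (L3), the leading term
$\ell_n(g)$ is $\Gamma$-invariant. Let $c\mu^n$, with $c\in A/\mu A$, be one of
its coordinates in a basis of $\g/\bb$. Taking the norm of a lift of $c$, we get
\[
 c^{|\Gamma|}=\prod_{\sigma\in\Gamma}\sigma(c)=P(\lambda)
 \qquad\text{for some }P\in\KK[\lambda].
\]
On the other hand, \eqref{eq:g} and Lemma~\ref{lem:pole} show that the image of
$c$ in $R[1/z]/(\mu)=\KK((z))$ belongs to $z\KK[[z]]$. Thus
$P(z^{-m})\in z\KK[[z]]$, which forces $P=0$. Since $A/\mu A$ is reduced, $c=0$.
Therefore $\ell_n(g)=0$ and $\ord_{\mu A}g\geq n+1$.

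By induction and Lemma~\ref{lem:closed}, $g\in B(A)$. In view
of~\eqref{eq:divisor}, it remains to evaluate $g$ at a point over
$(\lambda,\mu)=(0,1)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $H\subseteq G$ be algebraically generated. Suppose that $B_n(\alpha)$ is a
connected algebraic subgroup for every $n$ and every pointed curve $\alpha$ with
image in $H$. Then $H$ is a connected algebraic subgroup.
\end{corollary}

\begin{proof}
Let $\alpha:C\to G$ be a pointed curve with image in $H$. We first show that
$H_\alpha:=\langle\alpha(C)\rangle$ is a connected algebraic subgroup. The
divisors of degree zero on $C$, modulo the divisors of functions
$\chi\equiv1\bmod MS$, form a connected algebraic group, the generalized
Jacobian, and $(c,c')\mapsto c-c'$ is a morphism whose image generates it
\cite[Chapter~V]{Serre}. So there is $r\geq1$ such that every class is
represented by a difference of two effective divisors of degree $r$ on $C$.
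We fix an integer $m\geq2r+1+2\operatorname{genus}(\overline C)$ that is
invertible in $\KK$, and set
\[
 d:=m\deg S,\qquad B:=B_{4d+4r+2}(\alpha),\qquad W:=\alpha(C)\alpha(C)^{-1}.
\]

Let $x$ belong to the product set $W^{r+1}$. By the choice of $r$, there is
$y\in W^r$ such that $y^{-1}x$ is the value of a word of length $4r+2$ with
divisor $\dv\chi$, where $\chi\equiv1\bmod MS$. The polar divisor $E$ of $\chi$
has degree at most $2r+1$, so the linear system $|mS-E|$ has no base points.
Hence some $f_0\in\OO(C)$ vanishes on $E$ and has poles of order exactly $m$
along $S$. We apply Lemma~\ref{lem:modulus} to $f_0$ and $f_1:=\chi f_0$. It
gives a word of length $2d$ with divisor $\dv\chi$ whose value $b$ lies in $B$.
Then $b^{-1}y^{-1}x$ is the value of a word of length $2d+4r+2$ with divisor
zero, so $x\in yB$.

We have proved that $W^{r+1}\subseteq W^rB$. Thus $W^rB$ is stable under left
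multiplication by the symmetric generating set $W$ of $H_\alpha$. It follows
that $H_\alpha=W^rB$. This is the image of the irreducible variety
$C^{2r}\times B$, so $H_\alpha$ is a connected algebraic subgroup.

Now let $H=\langle\beta(Y)\rangle$, where $Y$ is irreducible and $e\in\beta(Y)$.
We may assume that $\dim Y\geq1$. We take $C\subseteq Y$ as in
Lemma~\ref{lem:curve}, choose $p\in C$, and set
$\alpha:=\beta|_C\cdot\beta(p)^{-1}$. That lemma gives
$\beta(Y)\subseteq H_\alpha\beta(p)$. This coset contains $e$, so
$H=H_\alpha$.
\end{proof}

\section{Limits of curves at infinity}\label{sec:limits}

In this section, $\operatorname{char}\KK=0$ and $G$ is an ind-group. We recall
some facts from \cite[Section~2]{PZ}. The adjoint action of $G$ on $\g$ is
regular, with differential $\ad$. A morphism $\alpha:C\to G$ from a smooth curve
has a right logarithmic derivative $\delta^r\alpha$. This is a regular $1$-form
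on $C$ with values in $T_eG_N$, for any $N$ such that
$\alpha(C)\alpha(C)^{-1}\subseteq G_N$. For $y\in\g$, one has
\begin{equation}\label{eq:formulas}
 \delta^r(\alpha\beta)=\delta^r\alpha+\Ad(\alpha)\delta^r\beta,\qquad
 d\bigl(\Ad(\alpha)y\bigr)=[\delta^r\alpha,\Ad(\alpha)y].
\end{equation}

Let $F\supseteq\KK$ be a field. By an \emph{arc} over $F$ we mean an element
$h\in G(F[[\tau]])$ with $h(0)=e$. We define $\delta h\in\g\otimes F[[\tau]]$ by
\[
 h(\tau+\varepsilon)h(\tau)^{-1}=e+\varepsilon\,\delta h,\qquad\varepsilon^2=0.
\]
The definition immediately gives $\delta(gh)=\delta g+\Ad(g)\delta h$.

\begin{lemma}\label{lem:arcs}
Let $h$ be an arc over $F$.
\begin{enumerate}
\item[(a)] The arc $h$ is determined by $\delta h$. If
$\delta h\in\g\otimes O[[\tau]]$ for a $\KK$-subalgebra $O\subseteq F$, then
$h\in G(O[[\tau]])$.
\item[(b)] If $B$ is an algebraic subgroup, then every element of
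$\Lie B\otimes F[[\tau]]$ equals $\delta b$ for an arc $b$ in $B$. In
particular, $h$ lies in $B$ whenever $\delta h\in\Lie B\otimes F[[\tau]]$.
\item[(c)] If $F=\KK$ and $\delta h$ is a constant $x\in\g$, then $x$ belongs
to the Lie algebra of a connected algebraic subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $\mathcal A:=\varprojlim_N\OO_{G_N,e}$ surjects onto every
$\OO_{G_N,e}$. Each $x\in\g$ acts on $\mathcal A$ by a derivation $v_x$, defined
by $\phi((e+\varepsilon x)g)=\phi(g)+\varepsilon(v_x\phi)(g)$. If
$\delta h=\sum_jx_j\otimes\omega_j$, then
\[
 \frac{d}{d\tau}\phi(h)=\sum_j\omega_j\cdot(v_{x_j}\phi)(h),\qquad
 \phi(h)|_{\tau=0}=\phi(e)\qquad(\phi\in\mathcal A).
\]
By induction on $n$, simultaneously for all $\phi$, the $n$th Taylor coefficient
of $\phi(h)$ is determined by $\delta h$, and it lies in $O$ if all $\omega_j$
lie in $O[[\tau]]$. Both claims follow, since $h$ factors through an affine
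neighbourhood of $e$ in some $G_N$.

(b) Let $y\in\Lie B\otimes F$ and $n\geq0$. Since $B$ is smooth, it contains an
arc congruent to $e+\tau^{n+1}y$ modulo $\tau^{n+2}$. Left multiplication by
this arc changes the logarithmic derivative by $(n+1)\tau^ny$ modulo
$\tau^{n+1}$. So $b$ is obtained by successive approximation. The last claim
follows from (a).

(c) The arcs $h(\tau+\sigma)h(\sigma)^{-1}$ and $h(\tau)$ over $\KK((\sigma))$
have the same logarithmic derivative. Hence
$h(\tau+\sigma)=h(\tau)h(\sigma)$ in $G(\KK[[\tau,\sigma]])$, and
$h(-\tau)=h(\tau)^{-1}$. Let $Z$ be the closure of the image of $h$ in a
filtration member containing it. Then $Z$ is irreducible and $x\in T_eZ$. Since
$\KK[[\tau]]\otimes\KK[[\sigma]]$ embeds in $\KK[[\tau,\sigma]]$, the morphism
$(h(\tau),h(\sigma))$ has dense image in $Z\times Z$. Thus $ZZ\subseteq Z$ and
$Z^{-1}\subseteq Z$, so $Z$ is a subgroup.
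\end{proof}

\begin{proposition}\label{prop:directed}
Let $G$ be a connected ind-group in which any two connected algebraic subgroups
are contained in a third. Then $G$ has an admissible filtration by connected
algebraic subgroups.
\end{proposition}

\begin{proof}
Let $\nn$ be the union of the Lie algebras of all connected algebraic subgroups.
By hypothesis, $\nn$ is a subspace, and each of its finite-dimensional subspaces
lies in the Lie algebra of one such subgroup. It is $\Ad(G)$-stable, hence an
ideal. We choose a vector space complement $\mathfrak q$ to $\nn$ in $\g$.
Let $\alpha:C\to G$ be a pointed curve, and write
$\delta^r\alpha=\omega_0+\omega_1$, where $\omega_0$ has values in $\nn$ and
$\omega_1$ in $\mathfrak q$.

We claim that $\omega_1$ is regular on $\overline C$. Otherwise, at some point
with local parameter $z$,
\[
 \omega_1=z^{-k}\bigl(x+O(z)\bigr)\,dz,\qquad k\geq1,\quad
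 0\neq x\in\mathfrak q.
\]
Let $F:=\KK((z))$, let $t\in C(F)$ be given by Laurent expansion, and let
$s\in C(F[[\tau]])$ be obtained from $t$ by the substitution
$z\mapsto z+\tau z^k$. Then $g:=\alpha(s)\alpha(t)^{-1}$ is an arc over $F$, and
$\delta g=\eta_0+\eta_1$, where $\eta_i\,d\tau$ is the pullback of $\omega_i$ by
$s$ over $F$. We have $\eta_1\in\g\otimes\KK[[z]][[\tau]]$ and
\[
 \eta_1\equiv(1+\tau z^{k-1})^{-k}x\mod z.
\]
The element $-\Ad(g)^{-1}\eta_0$ of $\nn\otimes F[[\tau]]$ involves only a
finite-dimensional subspace of $\nn$. By Lemma~\ref{lem:arcs}(b), it equals
$\delta b$ for some arc $b$. Then $\delta(gb)=\eta_1$, so
$gb\in G(\KK[[z]][[\tau]])$ by Lemma~\ref{lem:arcs}(a). Setting $z=0$, we obtain
an arc $h$ over $\KK$ with $\delta h=x$ if $k>1$, and $\delta h=x/(1+\tau)$ if
$k=1$. In the second case, we replace $h(\tau)$ by $h(\exp(\tau)-1)$. Now
Lemma~\ref{lem:arcs}(c) gives $x\in\nn$. This contradiction proves the claim.

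Let $y\in\g$, and let $v:=\Ad(\alpha)y\bmod\nn$. This is a rational function on
$\overline C$ with values in a finite-dimensional subspace of $\g/\nn$, and
$dv=[\omega_1,v]$ by~\eqref{eq:formulas}. If $v$ had a pole of order $j\geq1$,
then $dv$ would have a pole of order $j+1$, whereas $[\omega_1,v]$ has a pole of
order at most $j$. So $v$ is constant. Since $\alpha(p)=e$, every element of
$\alpha(C)$ acts trivially on $\g/\nn$.

Let $w:C^j\to G$ be one of the morphisms~\eqref{eq:patterns}. We choose $N$ with
$w(C^j)w(C^j)^{-1}\subseteq G_N$ and a connected algebraic subgroup $B$ with
$\nn\cap T_eG_N\subseteq\Lie B$. Let $\kappa$ be a morphism from a smooth
irreducible curve to $C^j$ whose image contains $(p,\ldots,p)$.
By~\eqref{eq:formulas} and the preceding paragraph, the contributions of the
letters of $w$ to $\delta^r(w\circ\kappa)$ cancel in pairs modulo $\nn$. Hence
this form takes values in $\Lie B$. By Lemma~\ref{lem:arcs}(b), a formal germ of
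$w\circ\kappa$ lies in $B$, and therefore so does the whole curve. Such curves
cover $C^j$, so $w(C^j)\subseteq B$.

It follows that each $B_n(\alpha)$ is contained in an algebraic subgroup. Being
algebraically generated, it is itself a connected algebraic subgroup
\cite[Proposition~2.2]{Bor91}. By Corollary~\ref{cor:criterion}, every
algebraically generated subgroup of $G$ is a connected algebraic subgroup.
Fact~(\ref{fact:irreducible}) of Section~\ref{sec:facts} now provides the
filtration.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $H$ be algebraically generated and solvable. We argue by induction on its
derived length, starting from the trivial group. For a pointed curve $\alpha$
with image in $H$, the groups $B_n(\alpha)$ are algebraically generated and lie
in $[H,H]$. By the induction hypothesis they are connected algebraic subgroups,
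so Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nested}]
Fact~(\ref{fact:irreducible}) and Theorem~\ref{thm:algebraic} give an admissible
filtration by connected solvable algebraic subgroups $H_n$. If $G$ is affine,
then $H_n=U_n\rtimes T_n$, where $U_n$ is the group of unipotent elements and the
maximal tori are chosen so that $T_n\subseteq T_{n+1}$. We set $U:=\bigcup U_n$
and $T:=\bigcup T_n$. Then $U\cap H_n=U_n$. The subgroup $T\cap H_n$ contains
$T_n$ and meets $U_n$ trivially, so it equals $T_n$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (iii) implies (i) and (ii), since a finite subset of $G$, or of $\g$,
lies in one member of the filtration, or in its Lie algebra.

Assume (i) or (ii). Let $B$ and $B'$ be connected algebraic subgroups, and set
$H:=\langle B,B'\rangle$. We claim that $H$ is solvable (respectively,
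nilpotent). By \cite[Corollary~1.3]{PZ}, this is so whenever the Lie algebra
generated by $\Lie B$ and $\Lie B'$ is solvable (respectively, nilpotent). This
settles case~(i).

In case (ii), we use that $B$ and $B'$ have dense finitely generated subgroups.
To see this for $B$, we take a finitely generated subgroup whose closure has
maximal dimension. The identity component $N$ of this closure is normal in $B$,
and $B/N$ is a torsion group. In characteristic zero, $\mathbb G_a$,
$\mathbb G_m$, and nonzero abelian varieties have points of infinite order (see
\cite[Theorem~10.1]{FJ} for the last case), so $N=B$. The two dense subgroups
generate a solvable (respectively, nilpotent) group. By density, the
corresponding commutator identity holds for arbitrary products of elements of
$B$ and $B'$. This proves the claim.

The group $H$ is generated by the irreducible family $BB'$, so it is a connected
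algebraic subgroup by Theorem~\ref{thm:algebraic}. By
Proposition~\ref{prop:directed}, $G$ has an admissible filtration by connected
algebraic subgroups $H_n$. They are solvable (respectively, nilpotent) by the
claim with $B=B'=H_n$. Thus (iii) holds.

The remaining assertions follow by induction from the next statement: if $P$ and
$P'$ are closed connected normal subgroups of $G$, then $K:=[P,P']$ is closed
and connected, and
\begin{equation}\label{eq:commutator}
 \Lie K=[\Lie P,\Lie P'].
\end{equation}
By fact~(\ref{fact:irreducible}), the groups $P_n:=(P\cap H_n)^\circ$ and
$P'_n:=(P'\cap H_n)^\circ$ form admissible filtrations of $P$ and $P'$. So $K$ is
the union of the connected algebraic groups $K_n:=[P_n,P'_n]$. Each $K_n$ is
unipotent, and $\Lie K_n=[\Lie P_n,\Lie P'_n]$. For affine groups, this is
\cite[Proposition~7.8 and Theorem~10.6]{Bor91}. The general case reduces to the
affine one by Rosenlicht's decomposition~\cite{BSU}: each of $P_n,P'_n$ is the
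product of its largest connected affine subgroup and an anti-affine subgroup,
and the latter is central in $H_n$.

For fixed $n$, the subgroups $K_j\cap H_n$ are unipotent, hence connected, and
they increase with $j$. Their dimensions are bounded, so they stabilize.
Therefore $K$ is closed and $(K_j)$ is an admissible filtration of $K$. Taking
the union of the Lie algebras $\Lie K_j$ gives~\eqref{eq:commutator}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lie}]
The first assertion follows from $\g=\bigcup\Lie H_n$. Let $P$ and $P'$ be closed
connected subgroups with $\Lie P\subseteq\Lie P'$, and define $P_n$ and $P'_n$ as
above. For each $n$, there is $j\geq n$ with $\Lie P_n\subseteq\Lie P'_j$. Then
$P_n\subseteq P'_j$ in the algebraic group $H_j$. Hence $P\subseteq P'$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that conditions (i) and (ii) of Theorem~\ref{thm:main}
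cannot be tested on a bounded number of generators. It also shows that, for
ind-groups, solvability in Theorem~\ref{thm:algebraic} cannot be replaced by the
absence of nonabelian free subgroups.

\begin{example}
Let $\KK=\mathbb C$ and $d\geq2$. Golod~\cite{Golod} constructed an
infinite-dimensional associative algebra $A$ without unit, with generators
$x_0,\ldots,x_d$, in which any $d$ elements generate a nilpotent subalgebra.
A finite-dimensional subspace of $A$ is covered by the closed sets $\{a^n=0\}$,
so it lies in one of them. Hence inversion in $G:=1+A$ is a morphism, and $G$ is
a connected affine ind-group with Lie algebra $A$. Any $d$ elements of $G$, or of
$\Lie G$, generate a nilpotent subgroup, or subalgebra. However, the subgroup
generated by the elements $1+x_i$ spans $\KK\oplus A$, so it lies in no algebraic
subgroup. Thus $G$ is not nested, and the irreducible family $1+\sum_i\KK x_i$
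generates a group that is not algebraic.
\end{example}

The second example shows that the implication (i)$\Rightarrow$(iii) fails in
every positive characteristic.

\begin{example}
Let $\operatorname{char}\KK=p>0$, and let $G$ be the identity component of the
closed subgroup of $\Aut(\mathbb A^2)$ formed by the automorphisms whose Jacobian
matrix is the identity. Then $\Lie G$ consists of vector fields with coefficients
in $\KK[x^p,y^p]$, so it is commutative. The group $G$ contains $(x+ay^p,y)$ and
$(x,y+ax^p)$ for all $a\in\KK$. For $a=1$, the $n$th power of their product has
degree $p^{2n}$. Hence $G$ is not nested, and by Corollary~\ref{cor:nested} it is
not solvable.
\end{example}

We do not know whether the implication (ii)$\Rightarrow$(iii) holds in positive
characteristic for groups that are locally solvable but not solvable.

\end{document}
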